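\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{{\bf r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Curie point and Curie-Weiss law of the itinerant-boson ferromagnet\\
without the mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional spin-1 Bose gas with a finite-range repulsion and an
isotropic ferromagnetic exchange is studied rigorously in the thermodynamic
limit. For weak exchange and high but fixed density, the gas is proved to
magnetize spontaneously at temperatures where it has no Bose-Einstein
condensate. The Curie point and the magnetization are determined
asymptotically. Above the Curie point the zero-field susceptibility obeys the
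Curie-Weiss law, with a relative error that vanishes in the limit of high
density and weak exchange.
\end{abstract}
\maketitle

\section{Introduction}
Optically trapped atoms keep their spin, and in some species the collisions
favor parallel alignment~\cite{ho,ohmi}. Such a gas is a ferromagnet whose
moments are carried by moving bosons. It can break both spin rotation symmetry
and gauge symmetry, and one may ask whether the first can be broken alone.

Isotropic ferromagnetism is difficult to establish even for local moments. For
the quantum Heisenberg model on $\mathbb Z^d$, $d\ge3$, spontaneous
magnetization was proved only recently, at sufficiently low
temperature~\cite{openai}. For moving particles, order has been proved in
certain classical fluids~\cite{gruber}. Bosons with spin-independent forces
have a polarized ground state and a magnetization above that of free
spins~\cite{eisenberg}, but this does not give order at positive temperature.

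For the ferromagnetic spin-1 gas, Gu and Klemm~\cite{gu} and Kis-Szab\'o
{\it et al.}~\cite{kis} found a magnetized normal phase in mean-field theory.
Tao, Wang, Qin and Gu~\cite{tao} worked out the thermodynamics in the same
approximation. They obtained a Curie point $T_F$ above the condensation
temperature $T_C$, and a Curie-Weiss susceptibility. Later work used the
random-phase approximation~\cite{natu,radic} and an approximate
renormalization group~\cite{dupuis}, the latter questioning whether
ferromagnetism without condensation survives fluctuations in a dilute gas. We
know of no proof of either conclusion of Ref.~\onlinecite{tao} for an isotropic
continuum gas with finite-range forces.

In this paper we prove both conclusions for a dense gas. Section 2 states the
result and rules out condensation. Section 3 derives the molecular-field
equation with error bounds, and Section 4 controls the particle paths. The
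magnetization is treated in Section 5 and the susceptibility in Section 6.
Section 7 is a summary.

From Ref.~\onlinecite{openai} we take three ideas: a test for pinned loops
based on stable polynomials~\cite{bbl}, a determinant formula for the next pin,
and an induction over sparse sets. The versions we need are proved below. The
new ingredients are inequality (\ref{key}), which remains effective when the
magnetization is small, the estimates of Lemma~\ref{cavity}, and the treatment
of the random paths.

\section{The model and its loop representation}
We set $\hbar^2/2m=k_B=1$ and consider spin-1 bosons in a periodic cube
$\Lambda$ in three dimensions, with
\begin{equation}
\hat H=\sum_i(-\nabla_i^2-hS_i^z)
+\sum_{i<j}v(\rr_i-\rr_j)\,(1-g\,{\bf S}_i\cdot{\bf S}_j),
\qquad 0<g\le\tfrac16 .
\end{equation}
The function $v\ge0$ is fixed. It is even, Lipschitz and supported in the unit
ball, with $\int v=1$ and a nonnegative Fourier transform. An example is the
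normalized overlap volume of two balls of radius $1/2$. We use the grand
canonical state, with $\mu$ adjusted so that the mean density is $\rho$. Let
$M(T,h)$ be any limit point of the magnetization per unit volume as
$\Lambda\to\infty$. Put
\begin{equation}
T_W=\tfrac23g\rho,\quad \beta=1/T,\quad u=\beta\rho,\quad K=gu,\quad b=\beta h,
\quad \Phi(t)=1+2\cosh t,\quad B=\Phi'/\Phi .
\end{equation}
The Brillouin function $B$ is increasing and strictly concave on $[0,\infty)$,
and $B'(0)=2/3$. Let $m_*(K,b)$ be the largest root of $m=B(b+Km)$. It is
continuous, and $m_*(K,0)>0$ exactly when $T<T_W$.

\begin{theorem}
For every $\eps\in(0,\frac12)$ there are $g_0,b_1>0$ such that the following
holds whenever $0<g\le g_0$ and $\rho\ge\rho_0(g,\eps)$.

(a) If $\eps\le T/T_W\le1/\eps$, then $|M/\rho-m_*(K,b)|\le\eps$ for all
$0<h\le T$.

(b) If $T\ge(1+\eps)T_W$, then $M=O(h)$ as $h\downarrow0$. If also
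$T\le T_W/\eps$, then
\begin{equation}\label{CW}
(1-\eps)\frac{2\rho/3}{T-T_W}\le\frac Mh\le(1+\eps)\frac{2\rho/3}{T-T_W}
\qquad\text{for all }0<h\le b_1T .
\end{equation}

(c) If $T\ge3\rho/\ln\rho$ and $h\ge0$, the one-body density matrix is a
bounded operator and its spin trace decays exponentially, uniformly in
$\Lambda$.
\end{theorem}

The bounds hold as $h\downarrow0$ at fixed $g$ and $\rho$, so they concern the
spontaneous magnetization and the zero-field susceptibility of one finite-range
Hamiltonian. Let $T_F$ and $T_C$ be the suprema of the temperatures with
spontaneous magnetization and with condensation, respectively. Then
$T_F/T_W\to1$ as $\rho\to\infty$ and then $g\to0$, whereas
$T_C\le3\rho/\ln\rho$. Hence $T_F>T_C$ at high density, however small $g$ is.

The coupling of Ref.~\onlinecite{tao} is $I_s=g\rho$. In our regime its
Eqs.~(13) and (14) give $\chi^{-1}=(\frac32T-I_s)/\rho$, in agreement with
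(\ref{CW}). The factor $\frac32$ is missing from Eq.~(19) there.

{\it Paths and loops.} The Feynman-Kac formula~\cite{ginibre} represents the
gas by a finite set $\omega$ of closed Brownian paths. A path $\gamma$ of
duration $n\beta$ carries $|\gamma|=n$ particles, and $|\Gamma|$ denotes the
number of particles in a set $\Gamma$ of paths. With time $s\in[0,1]$ in units
of $\beta$, set
\[
W(\omega)=\beta\sum_{i<j}\int_0^1v(\rr_i(s)-\rr_j(s))\,ds,\qquad
J_{ij}(s)=g\beta\,v(\rr_i(s)-\rr_j(s))\le\bar J:=Kv(0)/\rho ,
\]
and $W(\Gamma,\omega)=W(\Gamma+\omega)-W(\Gamma)-W(\omega)$.

We write each spin 1 as two symmetrized spins $\frac12$. Then
${\bf S}_i\cdot{\bf S}_j=1+\frac12\sum({\sf T}-1)$, summed over the four
transpositions ${\sf T}$ between $i$ and $j$. This leads to T\'oth's
representation~\cite{toth}. Each particle carries two strands. A point of a
strand is a {\it slot}, and $\int$ without limits means summation over strands
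and integration over $s$. A strand of $i$ and a strand of $j$ are transposed at
Poisson {\it links} of rate $J_{ij}/2$. At $s=1$ the two strands of a particle
are swapped with probability $\frac12$, and continue as those of the next
particle on the path. The strands thereby close into loops.

A {\it field} is a bounded function $b$ on slots, equal on the two strands of
each particle. The spin trace is $e^{-(1-g)W(\omega)}Z_\omega(b)$, where
\begin{equation}
Z_\omega(b)={\sf E}\sum_\sigma e^{\frac12\int b\sigma}
=e^{\frac12\int b}\,{\sf E}\,2^{\#\text{free loops}} .
\end{equation}
Here $\sigma=\pm1$ is constant on loops. In the second form $b\ge0$, and we add
Poisson {\it marks} of rate $b$. A loop is {\it pinned} if it has a mark, and
{\it free} otherwise. Let $P_b$ and $\la\cdot\ra_b$ refer to the law weighted
by $2^{\#\text{free loops}}$, with $\sigma=1$ on pinned loops and independent
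fair signs on free ones. With $\eta$ the indicator of the pinned slots, put
$m_b(x)=\la\sigma(x)\ra_b=\la\eta(x)\ra_b$. For uniform $b$ the total
magnetization is ${\cal M}_\omega(b)=\partial_b\ln Z=\frac12\int m_b$. Since $Z$
is a mixture of products of hyperbolic cosines, it is log-convex and
\begin{equation}\label{convex}
Z(b+k')\le Z(b+k)\le Z(b)\,e^{\frac12\int km_{b+k}}\qquad(b\ge0,\ |k'|\le k).
\end{equation}

A link changes the number of free loops by at most one. Hence the factorial
moments of the links under $P_b$ are bounded by those of a Poisson process of
twice the rate. The same observation controls the law of $\omega$. Let
$\nu=\sum_n n^{-1}e^{n\beta\mu}\Phi(nb)\int d\rr\,{\cal W}^{n\beta}_{\rr\rr}$,
where ${\cal W}$ is the unnormalized bridge measure, and let $f$ be the density
of $\omega$ with respect to $\Pi=\sum_l\nu^{\otimes l}/l!$. If adding $\gamma$
raises $W$ by $W'$, the new links have total mean $2gW'$. Without them, $\gamma$
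contributes the factor $\Phi(|\gamma|b)$. Averaging $2^{\pm\#\text{new links}}$
gives
\begin{equation}\label{ins}
e^{-W'}f(\omega)\le f(\omega+\gamma)\le e^{-(1-3g)W'}f(\omega).
\end{equation}

{\it Proof of (c).} Let $\zeta=\nu(|\gamma|=1)/|\Lambda|$, and write $\E$ for
the average over $\omega$. Translation invariance gives $\E W(\gamma,\omega)=u$
for a fixed $\gamma$ with $|\gamma|=1$. By (\ref{ins}) and Jensen's inequality
such paths have density at least $\zeta e^{-u}$. Therefore
\begin{equation}\label{act}
\zeta\le\rho e^u,\qquad e^{\beta\mu+b}\le y:=\rho(4\pi\beta)^{3/2}e^u .
\end{equation}
The density matrix is obtained by inserting one open path. Its spin trace
closes the strands of that path, so the upper bound in (\ref{ins}) still
applies. Thus
$0\le\sum_{a=-1}^1\la\hat\psi_a^\dag(\rr)\hat\psi_a(\rr')\ra
\le3\sum_{n\ge1}y^np_{n\beta}(\rr-\rr')$, where $p$ is the periodic heat kernel.
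For $T\ge3\rho/\ln\rho$ and large $\rho$ we have $y\le\frac12$. The kernel then
decays exponentially, and all occupation numbers are at most 3. \eop

\section{The molecular field}
In this section $\omega$ is fixed and arbitrary. For fields $b,k\ge0$ we regard
the marks under $P_{b+k}$ as a superposition of $b$-marks and $k$-marks. Let
$r(x)$ be the probability that $x$ is pinned and that the first mark after $x$
on its loop is a $k$-mark.

\begin{lemma}\label{LY}
Let $b,k\ge0$.

(i) One has
\begin{equation}\label{key}
\big\la e^{-\frac12\int k\eta}\big\ra_b\le
\exp\Big(-\tfrac12\int k\,m_{b+k}+\int k\,r\Big).
\end{equation}

(ii) If $X=c+\frac12\int k\sigma$ with $c\ge0$, then
$\la X^3\ra_b\le3\la X\ra_b\la X^2\ra_b$.

(iii) For uniform $b>0$, the ratio ${\cal M}_\omega(b)/b$ is nonincreasing.
\end{lemma}
\pf We use Asano's method~\cite{asano}; (ii) and (iii) are Lee-Yang
inequalities of Newman's type~\cite{newman}. Replace the Poisson processes by
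finitely many Bernoulli gates. All three statements pass to the limit of zero
mesh.

Call a polynomial stable if it has no zero in the open unit polydisc. Attach a
variable to each leg of a gate, to record a down spin on that leg. A
transposition of probability $p\in(0,1)$ has the polynomial
\begin{equation}\label{gate}
(1-p)(1+z_1z_1')(1+z_2z_2')+p(1+z_1z_2')(1+z_2z_1') .
\end{equation}
At a zero, the cross ratio of $z_1,z_2,-1/z_1',-1/z_2'$ is negative. These
points then lie on a circle on which the first two separate the last two. This
is impossible in the polydisc, because a circle meets the unit disc in a
connected set. So (\ref{gate}) is stable.

Joining two legs replaces $a_0+a_1z+a_2z'+a_3zz'$ by $a_0+a_3z$. This preserves
stability, since setting $z=z'$ shows that $|a_3|\le|a_0|$. The partition
function is therefore stable in the variables of the joined legs. By Hurwitz's
theorem we may set variables equal to 1, provided the result does not vanish
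identically in the remaining parameters. In particular $Z$ has only imaginary
zeros as a function of a uniform field. Thus $Z(b)=Z(0)\prod_j(1+b^2/a_j^2)$
with real $a_j$, which gives (iii).

For (i), let $Y$ count the $k$-marks whose next mark is a $b$-mark. For
$|\tau|<1$ put $Q_\tau=(1,\tau)^{\sf t}(1,\tau)/(1+\tau^2)$. The gate
$(1-p)+pQ_\tau$ is stable, as one sees by setting $z_2=z_2'=\tau$ in
(\ref{gate}). Insert $Q_\tau$ at the $b$-marks and $Q_{-\tau}$ at the
$k$-marks. The trace is proportional to $\la t^Y\ra_{b+k}$, where
$t=(1-\tau^2)^2/(1+\tau^2)^2$ ranges over $\mathbb C\setminus(-\infty,0]$. Hence
$\la t^Y\ra$ has only real nonpositive zeros, and $Y$ is distributed as a sum
of independent Bernoulli variables. It follows that
\[
Z(b-k)/Z(b+k)=P_{b+k}(Y=0)\le e^{-\la Y\ra} ,
\]
where the equality is checked loop by loop. A further mark on a pinned loop
does not change the weight, so in the continuum limit
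$\la Y\ra=\int k(m_{b+k}-r)$. By (\ref{convex}), the right side of (\ref{key})
thus bounds $Z(b-k)/Z(b)=\la e^{-\frac12\int k\sigma}\ra_b$. Jensen's inequality
for the free signs gives (\ref{key}).

For (ii), couple the slots to one extra Ising spin with strength $b/2$. A
ferromagnetic Ising bond has the stable polynomial $1+a(z+z')+zz'$, $0<a\le1$.
Hence $Z(b+tk)+zZ(b-tk)\ne0$ for $|z|<1$ and ${\rm Re}\,t>0$. Consequently
$|\la e^{-tX}\ra|\le|\la e^{tX}\ra|$ there, and the odd meromorphic function
$\la\sinh tX\ra/\la\cosh tX\ra$ has nonnegative real part in the right
half-plane. Its Nevanlinna representation is $c_0t+\sum_jc_jt/(t^2+a_j^2)$ with
$c_j\ge0$ and $a_j>0$. Its $t^3$ coefficient,
$\la X^3\ra/6-\la X\ra\la X^2\ra/2$, is therefore nonpositive. \eop

\begin{lemma}\label{walk}
Let $\inf b>0$ and $k\ge0$. Under $P_{b+k}$, let $w_x$ be the conditional
probability, given the free loops, of the event defining $r(x)$. With sums over
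the pinned slots at time $s$,
\[
{\cal D}(s):=\tfrac12\sum_{\{x,x'\}}J_{xx'}(w_x-w_{x'})^2+\sum_xb_xw_x^2
\qquad\text{satisfies}\qquad\int_0^1{\cal D}(s)\,ds\le\int k .
\]
\end{lemma}
\pf Fix the free loops, with the links and swaps that they traverse. The weight
is then constant. The remaining links, swaps and marks live on the pinned
slots, and have their a priori law conditioned on leaving no unmarked loop.
Gates shared with a free loop only relabel the pinned strands.

Start at any time and follow the pinned strands for one period. Put
$G_{xx'}=1$ if $x$ reaches $x'$ without meeting a mark, and $d_x=1$ if the first
mark met is a $k$-mark. All other entries are zero. Then $\det(1-G)$ is the
indicator that there is no unmarked loop. Replace column $x$ of $1-G$ by $d$.
The new determinant is that indicator times the indicator of the event defining
$r(x)$. This is Cramer's rule if there is no unmarked loop; otherwise the rows
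of such a loop sum to zero.

Each Bernoulli gate changes the matrix $(G,d)$ by rank at most one, so both
determinants are affine in its indicator. We may therefore move the a priori
average inside both. Cramer's rule now gives $w=(1-{\sf E}G)^{-1}{\sf E}d$. Thus
$w$ is the periodic solution of
\[
\partial_sw_x+\tfrac12\sum_{x'}J_{xx'}(w_{x'}-w_x)-b_xw_x+k_x(1-w_x)=0 .
\]
Relabelings preserve $\sum w_x^2$, and $w(1^-)$ is a doubly stochastic average
of $w(0^+)$. Multiplying by $w_x$, summing and integrating gives
$\int_0^1{\cal D}\,ds\le\int kw(1-w)$. \eop

For a particle $i$ put $J_i(x)=J_{ij}(s)$, where $x$ is a slot of $j\ne i$ at
time $s$. The molecular field on $i$ is
\[
H_i=\int_0^1b_i\,ds+\tfrac12\int J_i\,m .
\]
A superscript $\circ$ refers to the system from which specified paths,
including that of $i$, have been deleted. In $H_i^\circ$ the last integral runs
over the remaining slots and contains $m^\circ$.

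\begin{lemma}\label{cavity}
Let $b\ge0$. In (i) and (ii), $x$ is a slot of a particle $i$ which forms a
path by itself, $\frac12\int J_i\le K_1$, and $C$ depends only on $K_1$.

(i) If $b\ge t\ge\bar J$ on the support of $J_i$, then
$|m(x)-B(H_i)|\le C(\bar J/t)^{1/2}$.

(ii) Let $b\le1$ be uniform, delete $i$, and put $X=b+\frac12\int J_i\sigma$.
If $\la X^2\ra^\circ\le\alpha^2$ with $0<\alpha\le1/C$, then
$m(x)\le(\frac23+C\alpha)H_i^\circ$.

(iii) Let $b$ be uniform, and delete any set $\Gamma$ of paths. For every slot
$x$ of $\Gamma$,
$m(x)\le4e^{3gW(\Gamma,\omega-\Gamma)}\sum_{i\in\Gamma}H_i^\circ$.
\end{lemma}
\pf Sample the system without $i$. Then add independently the swap, the marks
and the $\ell$ links of $i$, and reweight by $2^\Delta$, where
$\Delta\le\ell+2$ is the change in the number of free loops. An {\it arc} is a
free loop, or the part of a pinned loop between successive marks.

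Suppose that the links of $i$ end on distinct arcs. A link to a free loop then
only contributes a factor $\frac12$, and a link to a pinned arc acts as a mark
on $i$. Put $\xi=\int_0^1b_i\,ds+\frac12\int J_i\eta$ and
$A=\exp(-\int_0^1b_i\,ds-\frac12\int J_i)$. If these two rules are applied to
all configurations, the total weight becomes $A\Phi(\xi)\in[e^{-K_1},3]$, and
the weight of the event that $x$ is pinned becomes $A\Phi'(\xi)$. Counting
pairs of links on one arc, with weight $2^{\ell+2}$, gives
\begin{equation}\label{cav}
m(x)=\frac{\la A\Phi'(\xi)\ra^\circ+e_1}{\la A\Phi(\xi)\ra^\circ+e_2},\qquad
|e_1|,|e_2|\le C\Big\la\sum_{\rm arcs}\Big(\int_{\rm arc}J_i\Big)^2\Big\ra^\circ .
\end{equation}

(i) Given the loops, the marks on any one loop have density at most 2 relative
to their Poisson law. So the integral of $b$ over the arc through a given slot
has mean at most 4. As $J_i\le b\bar J/t$, we get $|e_1|,|e_2|\le C\bar J/t$.

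Next apply (\ref{key}) to the full system with $k=\lambda J_i$ and
$\lambda=(t/\bar J)^{1/2}$. Given the positions of the marks, each is a $k$-mark
with probability $k/(b+k)$, so $r\le\lambda\bar J/t$. Convexity gives
$\int km_{b+k}\ge\int km_b$. Hence $\la e^{\lambda(H_i-\xi)}\ra\le e^{2K_1}$, and
$\la|\xi-H_i|\ra=2\la(H_i-\xi)_+\ra\le C/\lambda$. The system without $i$ arises
by conditioning on $\ell=0$, an event of probability at least $e^{-4K_1}$.
Therefore $\la|\xi-H_i|\ra^\circ\le C/\lambda$, and (i) follows from (\ref{cav}).

(ii) Let $Q$ be the sum of $(\frac12\int_{\rm loop}J_i)^2$ over the free loops.
Then $|e_2|\le C\la\xi^2+Q\ra^\circ=C\la X^2\ra^\circ$. A contribution to $e_1$
also requires a mark on $i$ or a link to a pinned slot, so
$|e_1|\le C\la\xi^2+\xi Q\ra^\circ$. Lemma~\ref{LY}(ii) gives
$\la\xi^3+3\xi Q\ra^\circ\le3\alpha^2\la\xi\ra^\circ$, and then
$\la\xi^2\ra^\circ\le\sqrt3\,\alpha\la\xi\ra^\circ$ by the Schwarz inequality.
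Now use $\Phi\ge3$, $\Phi'(\xi)\le2\xi+C\xi^2$ and $\la\xi\ra^\circ=H_i^\circ$ in
(\ref{cav}).

(iii) Sample the loop systems of $\Gamma$ and $\omega-\Gamma$ independently.
Add the $\ell$ links between them, whose mean number is
$\lambda=2gW(\Gamma,\omega-\Gamma)$. The normalization is at least
${\sf E}2^{-\ell}=e^{-\lambda/2}$. For $x$ to be pinned there must be a mark on
$\Gamma$, or a link to a previously pinned slot of $\omega-\Gamma$. Their mean
number is at most $2\sum H_i^\circ$, and the weight $2^\ell$ multiplies this by
at most $2e^\lambda$. \eop

\section{The distribution of paths}
From now on $K$ lies in a fixed compact subset of $(0,\infty)$, and the
physical field satisfies $0<b\le1$. We first take $g$ small, which makes $u=K/g$
large, then $\rho$ large, and finally $\Lambda\to\infty$. The symbols $O$ and
$o$ refer to $\rho\to\infty$ at fixed $g$. Constants $c,C$ do not depend on
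$\rho,\Lambda,b$, nor on $g$ unless this is stated.

Call a law of $\omega$ {\it admissible} if its density obeys the upper bound in
(\ref{ins}). Admissibility is preserved when the density is multiplied by a
decreasing function of $\omega$. It also holds for the law of the other paths,
given a path $\gamma$ (the Palm law $\E_\gamma$), or given all paths in some
region of path space. For an admissible law and $F\ge0$,
\begin{equation}\label{GNZ}
\E\sum_{\gamma\in\omega}F(\gamma,\omega-\gamma)\le
\int\nu(d\gamma)\,\E\big[e^{-(1-3g)W'}F(\gamma,\omega)\big],\qquad
\E\,e^{\sum_\gamma F(\gamma)}\le e^{\int(e^F-1)d\nu} .
\end{equation}

A path is {\it tame} if $|\gamma|=1$ and it stays within $\beta^{1/3}$ of its
starting point. Otherwise it is {\it wild}. Given $\eps_1\in(0,1)$, a tame path
is {\it calm} if $W(\gamma,\omega-\gamma)\le(1+\eps_1)u$, and {\it crowded}
otherwise. A ball is {\it quiet} if the wild and crowded paths meeting it carry
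at most $\eps_1\rho$ particles.

\begin{lemma}\label{gas}
Let $\Gamma$ be the set of paths meeting a given ball of radius $R$. For every
admissible law:

(i) The integral of $e^{u|\gamma|}$ with respect to $\nu$, over wild paths
meeting the ball, is $O(\rho^{1/2})$.

(ii) $\E\exp[\frac12W(\Gamma,\omega-\Gamma)+u|\Gamma|]\le e^{C_Ru\rho}$. In
particular $\E|\Gamma|^2\le C'_R\rho^2$.

(iii) The ball fails to be quiet with probability at most $e^{-cu\rho}$, where
$c=c(\eps_1)>0$.
\end{lemma}
\pf (i) A path meets the ball only if its starting point is within its diameter
of the ball. Gaussian bounds and (\ref{act}) thus bound the measure of such
paths with $|\gamma|=n$ by $C_R\,y^nn^{3/2}\beta^{-3/2}$. Here
$y=O(\rho^{-1/2})$, so the terms $n\ge2$ contribute $O(\rho^{1/2})$. Wild paths
with $n=1$ have an extra factor $e^{-c\beta^{-1/3}}$.

(ii) By (\ref{ins}) the left side is at most
$\int\Pi(d\Gamma)e^{-W(\Gamma)/2+u|\Gamma|}$. Wild paths contribute a factor
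$\exp O(\rho^{1/2})$. Cover the starting points of the tame ones by a fixed
number of small cubes, within each of which $v\ge v_0>0$. Each cube contributes
at most
\[
\sum_l\frac{\rho^l}{l!}\,e^{2ul-v_0\beta l(l-1)/4}\le e^{Cu\rho}.
\]

(iii) By (i) and (\ref{GNZ}), the wild paths carry $\eps_1\rho/2$ particles or
more with probability at most $e^{-\eps_1u\rho/2+O(\rho^{1/2})}$. Put
$l=\lceil\eps_1\rho/(4+4v(0))\rceil$. Deleting $l$ crowded paths lowers $W$ by
at least $l[(1+\eps_1)u-l\beta v(0)]\ge l(1+\frac34\eps_1)u$. So the probability
that $l$ of them meet the ball is at most
\[
\frac{(C_R\zeta)^l}{l!}\,e^{-(1-3g)(1+3\eps_1/4)ul}\le e^{-\eps_1ul/2}
\]
when $g$ is small. \eop

For the physical law we also need a lower bound on $\zeta$. Positivity of the
Fourier transform of $v$ gives $2W\ge\beta(N^2/|\Lambda|-v(0)N)$ for $N$
particles. Hence $2\E W/|\Lambda|\ge u\rho-o(\rho)$. On the other hand, with
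$W'_\gamma=W(\omega)-W(\omega-\gamma)$,
\[
2W\le(u-2)N+\sum_{|\gamma|=1}(W'_\gamma-u+2)_++2\sum_{|\gamma|\ge2}W'_\gamma .
\]
Using (\ref{GNZ}), Lemma~\ref{gas}(i) and $te^{-t/2}\le1$, we find
$2\E W/|\Lambda|\le(u-2)\rho+\zeta e^{-(1-3g)(u-2)}+o(\rho)$. Therefore
\begin{equation}\label{actlow}
\zeta\ge\rho\,e^{u-3K-2}.
\end{equation}

\section{The spontaneous magnetization}
The upper bound in part (a) is local.

\begin{lemma}\label{upper}
For $\alpha>0$ there are $\eps_1\le\alpha$ and $R$ with the following property.
Suppose that a ball of radius $R$ is quiet, and that the field on the slots
inside it lies between $\rho^{-1/2}$ and a number $b'\le2$. Then
$m\le m_*(K,b')+\alpha$ on all calm paths starting within distance 2 of its
center.
\end{lemma}
\pf Suppose $m\le a$ on the calm paths starting within distance $d\le R$ of the
center. By Lemma~\ref{cavity}(i), those starting within $d-2$ satisfy
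\[
m\le B\big(b'+(1+\eps_1)Ka+Kv(0)\eps_1\big)+o(1).
\]
By compactness, $B(b'+Ka)\le a-2c$ whenever $m_*(K,b')+\alpha\le a\le1$, with a
uniform $c>0$. For small $\eps_1$, each step therefore lowers the bound by $c$
until it reaches $m_*+\alpha$. Start from $a=1$ and take $R=2/c+4$. \eop

By convexity ${\cal M}_\omega(b)\le{\cal M}_\omega(b+\rho^{-1/2})$. Apply
Lemma~\ref{upper} around the points of a grid of mesh at most 1. By (\ref{GNZ})
and Lemma~\ref{gas}(i), crowded and wild particles have mean density at most
$C\rho e^{-\eps_1u}+o(\rho)$. By Lemma~\ref{gas}(ii),(iii) and the Schwarz
inequality, particles in balls that are not quiet have mean density $o(\rho)$.
Thus $M/\rho\le m_*(K,b)+2\alpha$.

For the lower bound fix $\alpha\in(0,1)$. We show that for every uniform field
$b_0\in(0,1]$,
\begin{equation}\label{lower}
\liminf_{\Lambda\to\infty}|\Lambda|^{-1}\,\E\,{\cal M}_\omega(b_0)
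\ge\big(m_*(K,b_0)-10\alpha\big)\rho .
\end{equation}
The thresholds for $g$ and $\rho$ will not depend on $b_0$. Here $\E$ is the
physical law, whose field may differ from $b_0$.

Put $q=m_*(K,b_0)-8\alpha$ and $q_1=q+7\alpha$. We may assume $q\ge\alpha$. By
concavity and compactness there are $\eps_2,c_1>0$, independent of $b_0$, such
that
\begin{equation}\label{growth}
B\big(b_0+(1-4\eps_2)Ka\big)\ge(1+2c_1)\,a\qquad(0\le a\le q_1).
\end{equation}

{\it Step 1: regular cells.} Tile $\Lambda$ by cubic cells of side between
$a_0/2$ and $a_0$. A tame path belongs to the cell in which it starts. For a
cell $c$, let $N_c$ be the number of its tame paths, $\rr_c$ its center, and
$D_c$ the ball of radius 3 about $\rr_c$. Call $c$ {\it regular} if
\begin{itemize}
\item[(R1)] wild particles spend a total time at most $\rho^{3/4}$ in $D_c$;
\item[(R2)] at most $C_1\rho$ tame paths start in $D_c$;
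\item[(R3)] $U_c:=\beta\sum_{j\ \rm tame}v(\rr_c-\rr_j(0))\ge(1-3\eps_2)u$;
\item[(R4)] $N_c\ge\kappa\rho$.
\end{itemize}
By Lemma~\ref{gas}(ii), we can choose $C_1$ so that (R2) fails with conditional
probability $o(1)$, given all paths except the tame ones starting in $D_c$.

We take $a_0$ small, independently of $g$, so that two things hold. First,
$v\ge v_0>0$ between tame particles of adjacent cells. Second, under (R1) and
(R2), the interaction $W$ of a tame path of $c$ with the other paths, or with
the other tame paths, is within $\eps_2u$ of $U_c$. This uses the Lipschitz
bound on $v$. In a regular cell, the tame neighbors of a particle $i$ thus
contribute at least $(1-4\eps_2)K$ to $\frac12\int J_i$. They contribute at most
a constant $K_1\ge1$ per unit time, and the wild ones contribute $o(1)$ in all.

Now condition on all paths except the tame paths of $c$. These range over a set
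of $\nu$-measure $\nu_c\ge\zeta a_0^3/16$. Put $l=\lceil\rho^{1/2}\rceil$.
Consider an event on which $N_c\le N_0$, and on which $l$ such paths can be
inserted successively at a cost $W'\le W_0$ each. The lower bound in (\ref{ins})
shows that its probability is at most $[(N_0+l)e^{W_0}/\nu_c]^l$.

Suppose (R1) and (R2) hold. If (R3) fails, take $N_0=C_1\rho$ and
$W_0=(1-2\eps_2)u+1$. By (\ref{actlow}) the probability is at most $2^{-l}$ for
small $g$. If (R4) fails, take $N_0=\kappa\rho$ and $W_0=C_1v(0)u+1$. The
probability is at most $2^{-l}$ for a small $\kappa=\kappa(g)$. We now fix $g$,
and constants in the rest of this section may depend on it.

Take $n$ cells with disjoint balls $D_c$. The preceding conditional bounds
multiply over these cells. A path spends a total time at most $|\gamma|$ in the
balls, so by (\ref{GNZ}) and Lemma~\ref{gas}(i), condition (R1) fails in all of
them with probability at most $\exp[-n\rho^{3/4}+nO(\rho^{1/2})]$.

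Call a cell {\it defective} if some cell within distance $R'$ of it is not
regular. The radius $R'$ is chosen in Step 4, independently of $\rho$ and $b_0$.
Among $n$ defective cells, a fixed fraction have well separated irregular cells
with the same type of failure. Summing over the choices, any $n$ given cells are
all defective with probability at most $\delta_0^n$, where $\delta_0=o(1)$.

{\it Step 2: boxes.} We use a renormalization scheme of a kind familiar in
correlated percolation~\cite{rath,sapo}. Cells are boxes of level 0, and a box
of level $j+1$ consists of $L^3$ children of level $j$. The absolute constant
$L$ is fixed in Step 3. The top level $j_0$ is chosen so that
$2^{j_0}(L^3-2)^{-j_0}\le b_0/\rho$. We fill $\Lambda$ with top-level boxes, up
to a vanishing fraction of its volume. A set of cells is {\it sparse} if it has
at most $2^j$ cells in each box of level $j$.

Suppose that a box inherits some property whenever at least two of its children
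have it. A box of level $j$ with this property then contains a sparse set of
$2^j$ cells with the property, drawn from at most $L^{6(2^j-1)}$ possibilities.
Summing over $j$ gives the following statement.
\begin{quote}
$(*)$ Let $\delta\le L^{-6}/2$. If all cells of any sparse set $A$ have the
property with probability at most $\delta^{|A|}$, then a given cell or one of
its ancestors has it with probability at most $2\delta$.
\end{quote}

Extend ``defective'' to boxes by this rule. A box is a {\it core} box if neither
it nor any ancestor is defective. By $(*)$, Lemma~\ref{gas} and the Schwarz
inequality,
\begin{equation}\label{core}
\liminf_{\Lambda\to\infty}|\Lambda|^{-1}\,\E\sum_{c\ \rm core}N_c\ge(1-o(1))\rho .
\end{equation}

From here on $\omega$ is fixed. Put $\theta=\alpha/12K_1$. A core cell is
{\it weak} if at some time in $(0,\theta)$ fewer than $2qN_c$ of its $2N_c$
strands are pinned. Extend ``weak'' to core boxes by the same rule, and call the
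other core boxes {\it strong}. All but at most two children of a strong box are
strong. With $\delta=\min(\alpha/4,L^{-6}/2)$ we shall prove
\begin{equation}\label{hyp}
P_b(\text{all cells of $A$ are weak})\le\delta^{|A|}
\quad\text{for all sparse sets $A$ of core cells}
\end{equation}
and all fields $b\ge b_0$. Since the total spin is independent of $s$, the case
$|A|=1$ gives ${\cal M}_\omega(b_0)\ge q(1-\delta)\sum_{\rm core}N_c$. Together
with (\ref{core}), this proves (\ref{lower}).

{\it Step 3: a Hardy inequality.} Let $A'$ be a sparse set of strong cells, all
of whose ancestors are strong. For a function $w$ on the pinned slots at a time
$s\in(0,\theta)$, let $w_c$ be its mean over the pinned strands of $c$. We claim
that, for $b\ge b_0$,
\begin{equation}\label{hardy}
\sum_{c\in A'}w_c^2\le C\rho^{-1}{\cal D}(s),
\end{equation}
with $C$ independent of $R'$ and $b_0$.

For a strong box $V$, let $w_V$ be the mean of the values of its strong
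children. Let ${\cal E}(S)$ be the part of the first sum in ${\cal D}$ in which
both strands belong to cells of $S$. Adjacent strong boxes of level $j$ obey
\begin{equation}\label{adj}
(w_V-w_{V'})^2\le C_2\,\rho^{-1}8^{-j}\,{\cal E}(V\cup V').
\end{equation}
For $j=0$ this holds because each cell has at least $2\alpha\kappa\rho$ pinned
strands, and all couplings between the two cells are at least $Kv_0/\rho$.

For boxes of level $j+1$, let $F$ be the sum of squared differences over
adjacent strong children in $V\cup V'$. By induction
$F\le6C_2\rho^{-1}8^{-j}{\cal E}(V\cup V')$. A cubic grid stays connected when
two vertices are removed, so the values of the strong children of either box
differ by at most $L^{3/2}F^{1/2}$. Of the $L^2$ rows running through both
boxes, at most four contain a child that is not strong. Omitting these rows
changes each mean by at most $CL^{-2}L^{3/2}F^{1/2}$. On the remaining rows,
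compare each child in $V$ with its translate in $V'$. The Schwarz inequality
bounds the difference of the means by $[LF/(L^2-4)]^{1/2}$. Hence
$(w_V-w_{V'})^2\le C_3F/L$ with an absolute constant $C_3$, and the choice
$L\ge48C_3$ proves (\ref{adj}). This gain is where three dimensions are needed.

Let $c_j$ be the level-$j$ ancestor of $c$. The bound on differences inside one
box, together with sparseness, gives
\[
\sum_{c\in A'}(w_{c_j}-w_{c_{j+1}})^2\le2^{j+1}\,6L^3C_2\,\rho^{-1}8^{-j}\,{\cal D}.
\]
At the top level,
$\sum_{c\in A'}w_{c_{j_0}}^2\le2^{j_0}(L^3-2)^{-j_0}\sum_xw_x^2\le{\cal D}/\rho$.
The triangle inequality in $\ell^2(A')$ yields (\ref{hardy}).

{\it Step 4: self-improvement.} Assume (\ref{hyp}) for all fields $b\ge a$,
where $a\ge b_0$ is a number. We show that it then holds for these fields with
$\delta/2$ in place of $\delta$.

Fix $A$ and $b\ge a$, and put $I=\lambda\rho|A|$ with a small constant
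$\lambda$. We use the test field $k=k_1+k_2$. The part $k_1$ equals
$\lambda\rho/(2N_c\theta)$ on the strands of each $c\in A$ during $(0,\theta)$,
so that $\int k_1=I$. The part $k_2$ equals a constant $t$ on all slots within
distance $R'$ of $A$. Both parts vanish elsewhere.

In the field $b+k$, Lemma~\ref{cavity}(i) gives $m\ge B(t)/2$ on the tame paths
within $R'-2$ of $A$. By the same lemma and (\ref{growth}), each further step of
length 2 toward $A$ multiplies this bound by $1+c_1$, until it reaches $q_1$.
With $R'=C\ln(1/t)$ we therefore have
\[
\int k\,m_{b+k}\ge q_1I .
\]
By (R1) and (R2), $\int k_2\le Ct(R')^3\rho|A|$. We choose $t$ so small,
depending on $\lambda$, that $\int k_2\le\alpha I$.

Let $A'\subset A$ consist of the cells which, with all their ancestors, are
strong. This set is determined by the free loops. Since $b+k\ge a$, the
assumption and $(*)$ give $\la|A\setminus A'|\ra_{b+k}\le2\delta|A|$. Take $w$
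from Lemma~\ref{walk}. By (\ref{hardy}),
$\int_0^\theta\sum_{A'}w_c^2\,ds\le C\lambda|A|$. The Schwarz inequality now gives
\[
\int k_1r=\Big\la\int k_1w\Big\ra_{b+k}\le(2\delta+C\sqrt\lambda)\,I\le\alpha I
\]
for small $\lambda$. This fixes $\lambda$, then $t$, then $R'$. We have
$\int kr\le2\alpha I$, and (\ref{key}) with Markov's inequality yields
\begin{equation}\label{chern}
P_b\Big(\int k_1\eta\le(q+\alpha)I\Big)\le
e^{(q+2\alpha-q_1+4\alpha)I/2}=e^{-\alpha\lambda\rho|A|/2}.
\end{equation}

It remains to pass from time averages to single times. Let $Y_c$ count the
links in $(0,\theta)$ with an end on a strand of $c$, and put
$Y=\sum_{c\in A}Y_c/2N_c$. Each link changes the number of pinned strands of $c$
by at most one. If all cells of $A$ are weak, then either the event in
(\ref{chern}) occurs or $Y\ge\alpha|A|$. For Poisson links of doubled rate, $Y$
has mean at most $3\theta K_1|A|=\alpha|A|/4$, and each link adds at most 1 to
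$\kappa\rho Y$. Hence $\la e^{\kappa\rho Y}\ra_b\le e^{\alpha\kappa\rho|A|/2}$. The
probability in (\ref{hyp}) is thus at most
\[
e^{-\alpha\lambda\rho|A|/2}+e^{-\alpha\kappa\rho|A|/2}\le(\delta/2)^{|A|}
\]
for large $\rho$.

{\it Step 5: lowering the field.} Let $N$ be the number of particles in
$\omega$. Every loop has length at least 1, so for $b\ge a$ a free loop exists
with probability at most $4Ne^{-a}$. Thus (\ref{hyp}) holds for all $b\ge a$ if
$a$ is large enough.

For $a'=(\ln2)/2N$, every event $E$ satisfies $P_b(E)\le2P_{b+a'}(E)$. Indeed,
the additional marks are absent with a priori probability $\frac12$, and they
can only lower the normalization. So the bound with $\delta/2$ for all $b\ge a$
implies (\ref{hyp}) for all $b\ge\max(a-a',b_0)$. Alternating this observation
with Step 4, we reach $a=b_0$ after finitely many steps. This proves
(\ref{lower}), and with it part (a). \eop

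\section{The Curie-Weiss law}
Now $K\le3/(2+2\eps)$. The lower bound in (\ref{CW}) follows from
Lemma~\ref{LY}(iii) and (\ref{lower}). For $b\le b_1$ they give
\[
M/b\ge\rho\,[m_*(K,b_1)-10\alpha]/b_1 .
\]
As $b_1\to0$, the ratio $m_*(K,b_1)/b_1$ tends uniformly to
$2/(3-2K)=\frac23T/(T-T_W)$. It suffices to take $b_1$ small, and then
$\alpha\ll\eps b_1$.

The upper bound needs errors that are proportional to the field. We obtain a
closed linear inequality by taking a supremum over admissible laws. Fix a new
small $\alpha$, take $\eps_1$ and $R$ from Lemma~\ref{upper}, and choose
$b_1\le\alpha$ with $m_*(K,2b_1)\le\alpha$. For uniform $b\le b_1$ define
\[
D(\rr,s)=g\beta\sum_jv(\rr-\rr_j(s)),\qquad
G(\rr,s)=g\beta\sum_jv(\rr-\rr_j(s))\,m_j(s),\qquad
{\cal H}=\sup\frac{\E G}{\E D+\alpha}\le1 .
\]
Here $m_j$ is the mean of $m$ over the two strands of $j$. The supremum runs
over $\rr$, $s$ and all admissible laws. Below, $C$ is independent of $\alpha$.
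Lemma~\ref{gas}(ii) gives $\E D\le C$. For a particle $i$ on any fixed path
outside $\omega$, and any admissible law,
\begin{equation}\label{Hi}
\E H_i^\circ=b+\int_0^1\E G(\rr_i(s),s)\,ds
\le b+\Big(\int_0^1\E D(\rr_i(s),s)\,ds+\alpha\Big){\cal H}\le b+C{\cal H}.
\end{equation}
We split $\E G$ according to the type of the path $\gamma$ that carries $j$.

{\it Wild and crowded paths.} Use (\ref{GNZ}), Lemma~\ref{cavity}(iii) with
$\Gamma=\{\gamma\}$, and (\ref{Hi}). The repulsion absorbs the exponential
factor of that lemma and leaves $e^{-(1-6g)W(\gamma,\omega)}$. By
Lemma~\ref{gas}(i) and (\ref{act}), the contribution is at most
\begin{equation}\label{rare}
\frac C\rho\Big[O(\rho^{1/2})+\zeta e^{-(1-6g)(1+\eps_1)u}\Big](b+{\cal H})
\le\alpha^2(b+{\cal H}).
\end{equation}

{\it Calm paths in quiet surroundings.} Calm paths contribute at most
$\E D\cdot\sup\E_\gamma[1_{\rm calm}\,m(x)]$, where the supremum is over tame
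$\gamma$ and slots $x$ of its particle $i$. Let $\omega$ now denote the other
paths. Suppose first that the ball of radius $R$ about the starting point of
$\gamma$ is quiet for $\omega$. It then contains $O(\rho)$ particles, because a
small cube with more than $C\rho$ tame paths has only crowded ones.

In the system $\omega$ add the field $k=\lambda J_i+\rho^{-1/2}1_{\rm ball}$,
with $\lambda=\rho^{3/4}$. It is uniformly $o(1)$, so Lemma~\ref{upper} gives
$\int J_im^\circ_{b+k}\le C\alpha$. With $X$ as in Lemma~\ref{cavity}(ii),
Eq.~(\ref{convex}) yields
\[
\la e^{\pm\lambda(X-b)}\ra^\circ\le\exp[C\alpha\lambda+O(\rho^{1/2})].
\]
Since $X$ is bounded, $\la X^2\ra^\circ\le C\alpha^2$. Lemma~\ref{cavity}(ii)
gives $m(x)\le(\frac23+C\alpha)H_i^\circ$.

The event that $\gamma$ is calm is decreasing in $\omega$. The Palm law
conditioned on it is therefore admissible, and (\ref{Hi}) gives
\begin{equation}\label{main}
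\E_\gamma[1_{\rm calm}1_{\rm quiet}\,m(x)]\le
(\tfrac23+C\alpha)\big[b+((1+\eps_1)K+\alpha){\cal H}\big].
\end{equation}

{\it Other surroundings.} Let $\Gamma$ be the set of paths of $\omega$ that meet
the concentric ball of radius $R+2$. It determines whether the smaller ball is
quiet. Apply Lemma~\ref{cavity}(iii) to $\Gamma+\gamma$, noting that $\gamma$
does not interact with $\omega-\Gamma$. Given $\Gamma$, the law of
$\omega-\Gamma$ remains admissible after tilting by
$e^{3gW(\Gamma,\omega-\Gamma)}$. This is because it already contains the
repulsion from $\Gamma$, and $3g\le1-3g$. By (\ref{Hi}),
\[
\E_\gamma[m(x)\,|\,\Gamma]\le4(|\Gamma|+1)(b+C{\cal H})\,
\E_\gamma\big[e^{3gW(\Gamma,\omega-\Gamma)}\,\big|\,\Gamma\big].
\]
Lemma~\ref{gas}(ii) and Jensen's inequality with the power $12g\le1$ give
\[
\E_\gamma\big[(|\Gamma|+1)^2e^{6gW(\Gamma,\omega-\Gamma)}\big]\le Ce^{12KC_{R+2}\rho}.
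\]
By the Schwarz inequality and Lemma~\ref{gas}(iii),
\begin{equation}\label{noisy}
\E_\gamma[1_{\text{not quiet}}\,m(x)]\le
Ce^{(6KC_{R+2}-cu/2)\rho}(b+{\cal H})\le\alpha(b+{\cal H}),
\end{equation}
since $u=K/g$ is large while $c$ and $C_{R+2}$ do not depend on $g$.

Combining (\ref{rare}), (\ref{main}) and (\ref{noisy}), and dividing by
$\E D+\alpha$, we arrive at
\begin{equation}
{\cal H}\le(\tfrac23+C\alpha)(b+K{\cal H}),\qquad\text{hence}\qquad
{\cal H}\le(1+C\alpha)\frac{2b}{3-2K}.
\end{equation}
For the physical law, translation invariance gives $\E D=K$ and
$\E G=g\beta\,\E{\cal M}_\omega/|\Lambda|$. Thus
$M/\rho\le(1+\alpha/K){\cal H}$, which is the upper bound in (\ref{CW}).

The bounds on ${\cal H}$ and $\E D$ used the density only through
$\zeta\le\rho e^{\beta\rho}$, and this inequality stays true when $\rho$ is
increased. For arbitrary $T\ge(1+\eps)T_W$ we may therefore replace $\rho$ by
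the number $\rho'\ge\rho$ for which $T=\frac23(1+\eps)g\rho'$. We obtain
$g\beta M\le C{\cal H}\le Cb$ for $b\le b_1$. This completes the proof of part
(b). \eop

\section{Summary}
A continuum spin-1 Bose gas with isotropic finite-range interactions has a
normal ferromagnetic phase. At weak exchange and high density its Curie point
is asymptotic to $\frac23g\rho$ and lies above every temperature at which it
can condense. The magnetization follows the Weiss curve, and the zero-field
susceptibility follows the Curie-Weiss law. In this regime the two conclusions
of Ref.~\onlinecite{tao} thus hold for the interacting Hamiltonian itself.

The gas considered here is nondegenerate near its Curie point, so the theorem
does not decide the question for dilute gases raised in
Ref.~\onlinecite{dupuis}. We have not shown that condensation occurs at lower
temperatures, and the critical behavior very close to $T_F$ remains open.

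\end{document}
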